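\documentclass[11pt,aps,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mg}{M_{\rm GUT}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Stau Coannihilation and the Focus Point in General SUSY-GUTs with a Seesaw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calibbi, Mambrini and Vempati found by scanning an $SU(5)$ seesaw model that running above the unification scale cuts off the stau coannihilation region. They conjectured that this happens in most unified theories. We prove a quantitative form of the conjecture at one loop, for universal soft masses at $M_X$ and $A_0=0$. The proof covers $SU(5)$, $SO(10)$ with its $D$-term, and $E_6$ without $D$-terms. Within explicit perturbativity conditions, the number of heavy multiplets and their couplings are arbitrary. For $M_X\ge10\,\mg$ and $\tan\beta\le30$ the coannihilation region lies inside an explicit ellipse in the $(m_0,M_{1/2})$ plane, and for $\tan\beta\le25$ it contains no bino heavier than 400 GeV. We also show that dark matter does not require large $\tan\beta$, even in the original model. The $SU(5)$ running due to the top Yukawa coupling leaves the focus point unchanged, and a thermal Higgsino is obtained at $\tan\beta=10$ for $m_0$ between 10 and 18 TeV.
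\end{abstract}
\maketitle

\section{Introduction}

When R-parity is conserved, the lightest neutralino is a candidate for the Dark Matter (DM). With soft terms that are universal at the unification scale $\mg$ (the CMSSM), it is usually a bino and its thermal abundance is too large. The observed density $\Omega_{DM}$ is obtained in a few special regions, notably (i) the stau coannihilation region \cite{coann}, (ii) the A-pole funnel \cite{funnel} and (iii) the focus-point region \cite{focus}. Each rests on a relation among the soft masses. These relations are disturbed if universality holds at a higher scale $M_X$, since the interactions of the Grand Unified Theory (GUT) then contribute to the running \cite{pp}.

Calibbi, Mambrini and Vempati (CMV) \cite{cmv} studied this effect in $SU(5)_{RN}$, an $SU(5)$ model with one right-handed neutrino whose Yukawa coupling is top-like. For $A_0=0$, their scan up to 5 TeV gave no viable DM at $\tan\beta\lesssim35$ and no focus point. At larger $\tan\beta$ it gave a coannihilation region that closes on the $M_{1/2}$ axis, which they called a trunk. They argued that the trunk should appear in most GUTs, and suggested that DM selects large $\tan\beta$.

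Ellis, Mustafayev and Olive \cite{emo} mapped the loss of the coannihilation strip numerically in minimal $SU(5)$, including its two Higgs couplings, and left non-minimal models aside. Earlier, Schmaltz and Skiba \cite{ss} had found that running above $\mg$ lifts the stau in a largely model-independent way. Their argument sets $m_0=0$ and drops the Yukawa terms above $\mg$. For the focus point, Kadota and Olive \cite{ko} found that a large neutrino Yukawa coupling removes it at TeV masses, while Refs.~\cite{asano} showed that it moves to a higher scale. These seesaw studies impose universality at $\mg$. Minimal $SU(5)$ with $M_X>\mg$ and no seesaw has viable multi-TeV regions at small $\tan\beta$ \cite{eemno}. We know of no bound on the coannihilation region that holds for all $m_0$ and for a general GUT Higgs sector.

Here we derive such a bound, Eq.~(\ref{ellipse}), from the one-loop renormalization group equations (RGEs). It keeps the top, bottom, tau and neutrino Yukawa couplings, the heavy Yukawa couplings and the $D$-terms. For $M_X\ge10\,\mg$, coannihilation of a bino heavier than 400 GeV requires $\tan\beta>25$. In $SU(5)_{RN}$ alone this number is weaker than the result of the CMV scan. The gain is that it is proved for a whole class of theories and for unrestricted soft masses.

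We then return to $SU(5)_{RN}$ and locate its focus-point region, which lies beyond the range that CMV scanned. The limit on $\tan\beta$ is therefore a general property of stau coannihilation, but it does not extend to neutralino DM as a whole.

Section II defines the class of theories and bounds their soft terms at $\mg$. Section III carries the bounds to low energy. The two DM regions are treated in Section IV, and Section V contains some remarks.

\section{General SUSY-GUTs and the soft terms}

At $M_X$ all scalars have mass $m_0$ and all trilinear terms vanish. We denote by $M$ the gaugino mass at $\mg$ and use units with $M=1$ until Section IV. The quadratic Casimir of a multiplet $i$ is written $c_iC_F$, where $C_F$ is that of the multiplet containing $(Q,U,E)_3$. Thus $C_F=18/5$, $45/8$ and $26/3$ for $SU(5)$, $SO(10)$ and $E_6$.

Let $t=2\ln(M_X/Q)$, with $t=t_X$ at $\mg$. Let $z=\alpha(Q)/\alpha_G$, where $\alpha_G=\alpha(\mg)$, and let $z_X$ be its value at $M_X$. Then $M_{1/2}=z_XM$. The gauge running is described by
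\begin{equation}
a=\frac{C_F\alpha_G}{2\pi}\,z_Xt_X ,\qquad \delta=(1+z_X)\,a .
\end{equation}
Here $\delta$ is the gauge contribution to $m_E^2(\mg)$. If $\gamma_i\ge0$ is the Yukawa part of the anomalous dimension of $i$, we measure the Yukawa running by
\begin{equation}
\Gamma_i=z_Xt_X\max_t\,(\gamma_i/z^2).
\end{equation}
For slowly varying couplings, $\Gamma_i\simeq\int\gamma_i\,dt$. We make three assumptions.

\begin{itemize}
\item[(a)] A simple group containing $SU(5)$ breaks to the Standard Model group at $\mg$, where we match at tree level. Anomalous dimensions are diagonal, and the light fields do not mix with heavy ones. Either the breaking generates no $D$-term, or the group is $SO(10)$ and its rank is reduced by one pair $16+\overline{16}$ or $126+\overline{126}$.

\item[(b)] The multiplets containing $(L,D)_3$, $H_u$ and $H_d$ have $2/3\le c_i\le1$, with the same value for $H_u$ and $H_d$. The matter multiplets, including the right-handed neutrino, have only matter--matter--Higgs Yukawa couplings in which all three $c_i\le1$. The other multiplets and cubic couplings are arbitrary. We write $c=\max(\sqrt2,\max_ic_i)$.

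\item[(c)] The running is perturbative in the following sense:
\begin{equation}
0.85\le z_X\le2,\qquad 0<\delta\le\frac12,\qquad
\Gamma\equiv\max_i\Gamma_i\le\frac1{2c^2},\qquad
\Gamma_F\equiv\max_{\rm matter}\Gamma_i\le\min\Big(\frac\delta4,\frac1{10}\Big).
\label{pert}
\end{equation}
\end{itemize}

The condition $\Gamma_F\le\delta/4$ is roughly $16\pi^2\gamma_i\lesssim C_Fg^2$. In $SU(5)_{RN}$ it allows $y_t=y_\nu$ up to about $0.59$ at $\mg$, above the usual value $0.5$--$0.55$. For minimal $SU(5)$ with $M_X=10\,\mg$, the condition on $\Gamma$ allows a coupling $\lambda\bar H\Sigma H$ with $\lambda$ up to about $1.2$. We will often use the following consequences of Eq.~(\ref{pert}):
\begin{equation}
\Gamma\le\tfrac14,\qquad \Gamma c\le0.354,\qquad a\le0.541\,\delta,\qquad a^2\le0.1464\,\delta .
\end{equation}

Define $x\in[0,1]$ by $dx=z^2dt/(z_Xt_X)$. Then $z$ is linear in $x$. The function $\delta(x)=2a\int_0^xz\,dx'$ satisfies
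\begin{equation}
\delta(1)=\delta,\qquad \delta(x)\le\tfrac43\delta\,x,\qquad \int_0^1\delta(x)\,dx\le\tfrac59\delta .
\end{equation}
For each cubic coupling $j$, let $\Sigma_j$ be the sum of the three soft squared masses. Its trilinear parameter $A_j$ is the sum of three quantities $K_i$, one for each leg. With a convenient sign for $A_j$, the RGEs \cite{mv} are
\begin{equation}
\frac{dK_i}{dx}=c_ia-\sum_j\gamma_{ij}A_j,\qquad
\frac{dm_i^2}{dx}=c_i\frac{d\delta(x)}{dx}-\sum_j\gamma_{ij}(\Sigma_j+A_j^2).
\label{gutrge}
\end{equation}
All that we need to know about the superpotential is that $\gamma_{ij}\ge0$ and $\sum_j\gamma_{ij}\le\Gamma_i$. Write $m_i^2=h_im_0^2+n_i$, with $h_i=1$ and $n_i=K_i=0$ at $x=0$. We bound these three quantities in turn. In each case an inequality that holds near $x=0$ implies a stronger one, so it can never fail.

\medskip\noindent\textit{The coefficients $h_i$.} While all $h_i$ are positive they cannot increase. Hence $dh_i/dx\ge-\Gamma_i(h_i+2)$, and
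\begin{equation}
3e^{-\Gamma_i}-2\le h_i\le1 .
\label{hbound}
\end{equation}
The lower limit is at least $0.714$ for matter and $0.336$ for any multiplet.

\medskip\noindent\textit{The trilinear terms.} Suppose that $K_i\le(c_i+0.07)ax\le1.05\,cax$ for all $i$. Wherever $K_i\le0$, we have $dK_i/dx\ge-2.1\,\Gamma cax$, so $K_i\ge-0.372\,ax^2$. Wherever $K_i\ge0$, this gives $dK_i/dx\le c_ia+0.744\,\Gamma_iax^2$. Therefore
\begin{equation}
K_i\le c_iax+0.248\,\Gamma_iax^3,
\end{equation}
which is stronger than the supposition. It follows that $|A_j|\le3.15\,cax$ for every coupling and $|A_j|\le3.12\,ax$ for matter couplings. One more integration shows that $K_i(1)$ is below $c_ia$ by at most $0.558\,a$, and by at most $0.156\,a$ for matter.

\medskip\noindent\textit{The coefficients $n_i$.} Put $p=0.08\,\delta+0.22\,a^2$ and suppose that $n_i\le c_i\delta(x)+px^3$ for all $i$.\footnote{Near $x=0$ this follows from the same two integrations, with an $O(x^2)$ remainder in place of $px^3$.} The same two steps give
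\begin{align}
n_i&\ge-\big(0.472\,\delta x^2+\tfrac53a^2x^3+\tfrac18px^4\big),\nonumber\\
n_i-c_i\delta(x)&\le4\Gamma_i\big(0.0787\,\delta+0.209\,a^2+\tfrac1{80}p\big)x^3 .
\end{align}
The last bracket is smaller than $p$, which closes the argument. Inserting the upper bounds in Eq.~(\ref{gutrge}), we find at $\mg$
\begin{equation}
\begin{aligned}
-d_H&\le n_i-c_i\delta\le p, & d_H&=0.61\,\delta+1.71\,a^2\le0.861\,\delta &&\text{(any $i$)},\\
-d_F&\le n_i-c_i\delta\le0.4\,p,\quad & d_F&=\Gamma_F(1.71\,\delta+3.4\,a^2)\le0.221\,\delta\quad &&\text{(matter)}.
\end{aligned}
\label{nbound}
\end{equation}

The soft squared masses of two multiplets with the same Casimir thus differ by at most
\begin{equation}
\Delta=0.664\,m_0^2+\Delta_M,\qquad \Delta_M=p+d_H=0.69\,\delta+1.93\,a^2\le0.973\,\delta .
\end{equation}
This also controls the $SO(10)$ $D$-term. That term shifts the squared masses of $(Q,U,E)$, $(L,D)$, $N$, $H_u$ and $H_d$ by $(1,-3,5,-2,2)\,\mathcal D$. Its size is $|\mathcal D|=|m_\Phi^2-m_{\bar\Phi}^2|/2q$, where $\Phi,\bar\Phi$ is the rank-reducing pair, with $q=5$ for the $16$ and $q=10$ for the $126$ \cite{dterm}. Hence $|\mathcal D|\le\Delta/10$. The shifts cancel in every $\Sigma_j$.

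Let $\sigma_j\le3$ be the sum of the three $c_i$ in the coupling $j=t,b,\tau,\nu$. By (b), $\sigma_t\ge8/3$, $\sigma_{b,\tau}\ge7/3$ and $\sigma_\nu\ge4/3$. The boundary values at $\mg$ obey
\begin{equation}
\begin{gathered}
(\sigma_j-0.87)\,a\le A_j\le(\sigma_j+0.12)\,a,\\
1.76\,m_0^2+(\sigma_j-1.31)\,\delta\le\Sigma_j\le3m_0^2+\sigma_j\delta+1.8\,p\le3m_0^2+3.21\,\delta .
\end{gathered}
\label{bc}
\end{equation}
In particular, all of them are positive.

\section{Spectrum and Constraints}

Below $\mg$ the theory is the MSSM with one right-handed neutrino of mass $M_R$. We take $\mg=2\times10^{16}$ GeV and $\alpha_G=1/25$. We run over $T=2\ln(\mg/Q_0)=20\pi$, down to $Q_0\simeq450$ GeV, the scale of the bino masses of interest. With $s=2\ln(\mg/Q)/T\in[0,1]$, the gauge couplings and gaugino masses scale as
\begin{equation}
z_r=(1+b_rs/5)^{-1},\qquad b_r=(33/5,\,1,\,-3).
\end{equation}
At $Q_0$ this gives $\alpha_r^{-1}=(58,30,10)$ and $M_1=0.431\,M$.

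Let $Y_j=Ty_j^2/16\pi^2$. Using $y_\tau(Q_0)\cos\beta=0.0102$ \cite{am}, we have
\begin{equation}
\zeta\equiv Y_\tau(1)=4.14\times10^{-5}\,(1+\tan^2\beta).
\end{equation}
We consider $3\le\tan\beta\le35$, so that $\zeta\le0.051$. Of the other couplings we require only that, below $\mg$,
\begin{equation}
y_t\le g_3,\qquad y_b^2\le0.3\,g_3^2,\qquad \int Y_\nu\,ds\le0.03,\qquad Y_\nu=0\ \text{ for }s>\tfrac16 .
\label{yuk}
\end{equation}
These conditions accommodate the measured quark masses in this range of $\tan\beta$, and a top-like $y_\nu$ with $M_R\ge1.1\times10^{14}$ GeV. As in Ref.~\cite{cmv}, $\mu$ and $B$ are fixed by electroweak symmetry breaking.

\bigskip\noindent\textit{(i) Form of the solution:}

\noindent Define $J_j=\int_0^sY_jA_j\,ds'$ and $I_j=\int_0^sY_j(\Sigma_j+A_j^2)\,ds'$. Then
\begin{equation}
A_j=A_j^0-\sum_kN_{jk}J_k,\qquad \Sigma_j=\Sigma_j^0-\sum_kN_{jk}I_k,\qquad
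N=\begin{pmatrix}6&1&0&1\\1&6&1&0\\0&3&4&1\\3&0&1&4\end{pmatrix},
\end{equation}
in the order $t,b,\tau,\nu$. The pure gauge solutions are $A_j^0=A_j(0)+u_j$ and $\Sigma_j^0=\Sigma_j(0)+v_j$, where
\begin{gather}
u_j=\sum_re_{jr}(1-z_r),\qquad v_j=\sum_re_{jr}(1-z_r^2),\\
e_t=(\tfrac{13}{99},3,-\tfrac{16}9),\quad e_b=(\tfrac7{99},3,-\tfrac{16}9),\quad
e_\tau=(\tfrac3{11},3,0),\quad e_\nu=(\tfrac1{11},3,0).\nonumber
\end{gather}
These functions increase with $s$. Comparing derivatives gives $u_j\le u_t$, $v_j\le v_t$, $u_b\ge0.95\,u_t$, $v_b\ge0.95\,v_t$ and, for $s\le1/6$, $u_\nu\ge0.3\,u_t$. Concavity gives $u_\tau\ge0.655\,s$. The Cauchy--Schwarz inequality, applied to $u_t=\int_0^s u_t'\,ds'$, gives $u_t^2\le\frac12v_t\sum_r|e_{tr}\ln z_r|\le1.15\,v_t$. By Eq.~(\ref{bc}),
\begin{equation}
A_j^0\le\hat A\equiv3.12\,a+u_t,\qquad
\Sigma_j^0\le\hat\Sigma\equiv3m_0^2+3.21\,\delta+v_t .
\end{equation}

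Now separate the off-diagonal terms,
\begin{equation}
\tilde A_j=A_j^0-\sum_{k\ne j}N_{jk}J_k,\qquad \tilde\Sigma_j=\Sigma_j^0-\sum_{k\ne j}N_{jk}I_k,
\end{equation}
and introduce the weighted integral
\begin{equation}
\av\phi_j=\int_0^sds'\,N_{jj}Y_j(s')\,e^{-N_{jj}\int_{s'}^sY_j}\,\phi(s'),\qquad
\rho_j\equiv\av1_j=1-e^{-N_{jj}\int_0^sY_j}.
\end{equation}
Both $J_j$ and $I_j+N_{jj}J_j^2$ obey $X'=Y_j(\phi-N_{jj}X)$, with $\phi=\tilde A_j$ and $\phi=\tilde\Sigma_j+\tilde A_j^2$ respectively. Hence, exactly,
\begin{equation}
N_{jj}J_j=\av{\tilde A_j}_j,\qquad
N_{jj}I_j=\av{\tilde\Sigma_j}_j+\av{\tilde A_j^2}_j-\av{\tilde A_j}_j^2 .
\label{sol}
\end{equation}
For a single Yukawa coupling this is the classical solution of Ref.~\cite{il}. If $0\le\tilde A_j\le\hat A$, the last two terms together lie between $0$ and $\hat A^2/4$. The lower limit holds because $\rho_j<1$, and the upper because $\av{\tilde A_j^2}_j\le\hat A\av{\tilde A_j}_j$.

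\bigskip\noindent\textit{(ii) The weights:}

\noindent Equation~(\ref{yuk}) says that $Y_t\le\frac13(\ln z_3)'$ and $Y_b\le\frac1{10}(\ln z_3)'$. The tau coupling obeys $(\ln Y_\tau)'=0.6z_2+0.36z_1-3Y_b-4Y_\tau-Y_\nu$, so that
\begin{equation}
\begin{gathered}
Y_\tau(s)\,e^{-4\int_s^1Y_\tau}\le\zeta\,w(s)\,e^{\int_s^1Y_\nu},\\
w(s)=\Big(\frac{1+0.2s}{1.2}\Big)^3\Big(\frac{1+1.32s}{2.32}\Big)^{3/11}(2.5-1.5s)^{0.3}.
\end{gathered}
\label{w}
\end{equation}
At $s=0,\frac14,\frac12,\frac34,1$ the increasing function $w$ equals $0.606$, $0.722$, $0.832$, $0.929$, $1$. The integrals of $w$, $wu_\tau$ and $w(v_\tau+u_\tau^2)$ are $0.823$, $0.321$ and $0.729$. The neutrino factor raises each by at most $0.51\%$. Rounding upward, we have at $s=1$
\begin{equation}
\tfrac14\av1_\tau\le0.83\,\zeta,\qquad \tfrac14\av{u_\tau}_\tau\le0.325\,\zeta,\qquad
\tfrac14\av{v_\tau+u_\tau^2}_\tau\le0.735\,\zeta .
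\label{moments}
\end{equation}
Equation~(\ref{w}) also gives $Y_\tau<\zeta$ for $s\le1/6$. Altogether,
\begin{equation}
\frac{\rho_j}{N_{jj}}\le
\begin{cases}(0.14,\ 0.092,\ 0.043,\ 0.03)& s\le1,\\ (0.0352,\ 0.0106,\ 0.0085,\ 0.03)& s\le1/6 .\end{cases}
\label{rho}
\end{equation}

\bigskip\noindent\textit{(iii) The trilinear terms:}

\noindent We claim that $0<\tilde A_j\le A_j^0$, where for $j=\nu$ only $s\le1/6$ is needed. As long as all $\tilde A_j$ are positive, Eq.~(\ref{sol}) gives $0\le J_j\le(\rho_j/N_{jj})A_j^0$. Then
\begin{align}
J_b+J_\nu&\le0.122\,\hat A<1.79\,a+u_t\le A_t^0,\nonumber\\
J_t+J_\tau&\le0.183\,\hat A<1.46\,a+0.95\,u_t\le A_b^0,\\
3J_t+J_\tau&\le0.115\,\hat A<0.46\,a+0.3\,u_t\le A_\nu^0\qquad(s\le\tfrac16).\nonumber
\end{align}
For the tau we use $3J_b\le0.3\int A_b^0\,d\ln z_3$, together with $u_b\le u_\tau+\frac{16}9(z_3-1)$ and $z_3-1-\ln z_3\le0.584\,s$. This gives
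\begin{equation}
3J_b+J_\nu\le0.305\,(3.12\,a+u_\tau)+0.312\,s<1.46\,a+u_\tau\le A_\tau^0 .
\end{equation}
No $\tilde A_j$ can reach zero, which proves the claim. It follows that $|A_j|\le A_j^0$.

\bigskip\noindent\textit{(iv) The seesaw contribution:}

\noindent For $s\le1/6$ put $F=\hat\Sigma+\hat A^2\le3m_0^2+5.72\,\delta+0.76$. Let $P_\pm\ge0$ be the largest value reached up to $s$ by any of the four sums $\pm\sum_{k\ne j}N_{jk}I_k$. Equation~(\ref{sol}) gives $-\rho_jP_+\le N_{jj}I_j\le\rho_j(F+P_-)$. By Eq.~(\ref{rho}),
\[
P_+\le0.115\,(F+P_-),\qquad P_-\le0.115\,P_+ .
\]
Hence $-0.0035\,F\le I_\nu\le0.0305\,F$. Since $I_\nu$ is constant below $M_R$, for all $s$ we have
\begin{equation}
-(0.011\,m_0^2+0.021\,\delta+0.003)\le I_\nu\le0.092\,m_0^2+0.175\,\delta+0.024 .
\label{inu}
\end{equation}

\bigskip\noindent\textit{(v) The bottom, tau and top contributions:}

\noindent As long as $I_b\ge0$, Eqs.~(\ref{sol}) and (\ref{rho}) give
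\begin{equation}
I_t+I_\tau\le0.184\,\hat\Sigma+0.086\,\hat A^2\le0.56\,m_0^2+0.84\,\delta+0.39\,v_t ,
\end{equation}
where we used $\hat A^2\le2.87\,\delta+2.3\,v_t$. On the other hand, $\Sigma_b^0\ge1.76\,m_0^2+1.02\,\delta+0.95\,v_t$. Thus $\tilde\Sigma_b$ never reaches zero, and $I_b\ge0$ throughout.

We may therefore drop $I_b$ from upper bounds on $I_\tau$ and $I_t$. Write $\sigma=\sigma_\tau$, which is $7/3$, $14/5$ and $3$ for the standard assignments in $SU(5)$, $SO(10)$ and $E_6$. With $\bar A=(\sigma+0.12)a$, Eq.~(\ref{moments}) gives at $s=1$
\begin{equation}
\begin{gathered}
I_\tau\le\zeta\,(2.5\,m_0^2+\mathcal B),\\
\mathcal B=0.83\big[(\sigma+0.021)\delta+1.8\,p+\bar A^2\big]+0.65\,\bar A+0.74\le4.97\,\delta+0.74 .
\end{gathered}
\label{itau}
\end{equation}

For a non-negative increasing function $\phi$, integration by parts shows that $\av\phi_t$ is largest when $y_t=g_3$. The weight is then $d(z_3^2)/6.25$. Replacing the electroweak part of $v_t$ by its final value $1.024$ gives $\av{v_t}_t\le4.79$. Also $\hat A(1)^2\le12.4\,\delta+10.51$. Hence
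\begin{equation}
3I_t\le1.265\,m_0^2+2.91\,\delta+3.711 .
\label{it}
\end{equation}

\bigskip\noindent\textit{(vi) The slepton masses:}

\noindent The soft masses at $Q_0$ are
\begin{equation}
\begin{aligned}
m_E^2&=m_E^2(0)+0.148-2I_\tau-0.0517\,S,\\
m_L^2&=m_L^2(0)+0.495-I_\tau-I_\nu+0.0259\,S,\\
m_{H_d}^2&=m_{H_d}^2(0)+0.495-3I_b-I_\tau+0.0259\,S,\\
m_{H_u}^2&=m_{H_u}^2(0)+0.495-3I_t-I_\nu-0.0259\,S .
\end{aligned}
\label{masses}
\end{equation}
Here $S=m_{H_u}^2(0)-m_{H_d}^2(0)$ is the hypercharge trace, to which complete $SU(5)$ multiplets do not contribute. The boundary values include $\mathcal D$, so $|S+4\mathcal D|\le\Delta$.

Together, $S$ and $\mathcal D$ lower $m_E^2$, $m_L^2$ and $m_{H_u}^2$ by at most $(0.173,\,0.337,\,0.216)\,\Delta$ in $SO(10)$, where $c_L=1$. If $\mathcal D=0$, the limits are $(0.052,\,0.026,\,0.026)\,\Delta$. We call the first coefficient $\chi$ in either case. Inserting Eqs.~(\ref{hbound}), (\ref{nbound}), (\ref{inu}) and (\ref{itau}), we obtain
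\begin{align}
\mathcal E\equiv m_E^2-\tfrac15&\ge\tfrac13m_0^2+\kappa,\label{E}\\
\mathcal L\equiv m_L^2-\tfrac15&\ge0.27\,m_0^2+0.233-0.009\,\delta\ge0.27\,m_0^2+0.228,\label{L}
\end{align}
where
\begin{equation}
\kappa=\kappa_0-2\zeta\mathcal B,\qquad \kappa_0=\delta-0.052-d_F-\chi\Delta_M .
\label{kappa}
\end{equation}

\bigskip\noindent\textit{(vii) Electroweak symmetry breaking:}

\noindent We impose the tree-level minimization condition at $Q_0$,
\begin{equation}
\mu^2+\frac{M_Z^2}2=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}.
\label{ewsb}
\end{equation}
Equations~(\ref{it}), (\ref{masses}) and (\ref{L}) give
\begin{equation}
-m_{H_u}^2\le1.2\,m_0^2+3.25+3.5\,\delta\le R\,\mathcal L,\qquad R\equiv15(1+\delta).
\end{equation}
In the difference $m_{H_d}^2-m_L^2$ both $I_\tau$ and $S$ cancel. That difference is at most
\[
0.286\,m_0^2+\tfrac13\delta+p+d_F+\tfrac12\Delta+I_\nu\le0.71\,m_0^2+0.7 ,
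\]
so $m_{H_d}^2\le5\mathcal L\le R\mathcal L/3$. Finally, $|A_\tau|\le1.5\le0.82\sqrt{R\mathcal L}$. For $\tan\beta\ge3$ and either sign of $\mu$, these inequalities give
\begin{equation}
(|A_\tau|+|\mu|\tan\beta)^2\le R\,\mathcal L\,(\tan\beta+1.1)^2 .
\label{mix}
\end{equation}

\section{SUSY-GUTs and $\Omega_{DM}$}

\subsection{Coannihilation Region}

We now restore $M$. As the condition for coannihilation we take $m_{\tilde\tau_1}^2\le M^2/5$, that is, $m_{\tilde\tau_1}\le1.037\,M_1$. At $M_1=400$ GeV this admits a splitting of 15 GeV. The splitting needed along the CMSSM strips is smaller at such masses, and it falls to zero as the mass grows \cite{citron}.

Our main result is the following. \textit{Under assumptions (a)--(c) and Eq.~(\ref{yuk}), every point with $m_{\tilde\tau_1}^2\le M^2/5$ satisfies}
\begin{equation}
\frac13\,m_0^2+\kappa\,M^2\le15\,(1+\delta)\,m_\tau^2\,(\tan\beta+1.1)^2 ,
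\label{ellipse}
\end{equation}
\textit{where $m_\tau=1.78$ GeV and $\kappa$ is given by Eq.~(\ref{kappa}).}

To prove it, note that the $m_\tau^2$ terms and the electroweak $D$-terms in the stau mass matrix are positive. Dropping them can only lower $m_{\tilde\tau_1}^2$. Since $\mathcal L>0$, an eigenvalue at or below $M^2/5$ then requires
\begin{equation}
\mathcal E\,\mathcal L\le m_\tau^2\,(|A_\tau|+|\mu|\tan\beta)^2 .
\end{equation}
Apply Eq.~(\ref{mix}), divide by $\mathcal L$, and use Eq.~(\ref{E}). This gives Eq.~(\ref{ellipse}).

Whenever $\kappa>0$, the coannihilation and stau-LSP regions are confined to an ellipse. This is the trunk of Ref.~\cite{cmv}. The heavy sector can increase $\mu$, and with it the stau mixing, but Eq.~(\ref{mix}) shows that $\mu^2$ stays bounded by a fixed multiple of $\mathcal L$.

\begin{table}[t]
\begin{tabular}{lcccc|ccccc}
\hline\hline
 & & & & & \multicolumn{5}{c}{$\tan\beta\le$}\\
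Group & $M_X/\mg$ & $\delta$ & $\kappa_0$ & $\mathcal B$ & 10 & 20 & 25 & 30 & 35\\
\hline
$SU(5)$ & 2.4 & 0.075 & 0.0176 & 0.969 & 360 & -- & -- & -- & --\\
$SU(5)$ & 10 & 0.197 & 0.1182 & 1.379 & 120 & 260 & 400 & 820 & --\\
$SU(5)$ & 120 & 0.385 & 0.2372 & 2.102 & 90 & 190 & 260 & 390 & 820\\
$SO(10)$ & 10 & 0.296 & 0.1561 & 1.963 & 110 & 240 & 380 & 1080 & --\\
$SO(10)$ & & 0.400 & 0.2002 & 2.482 & 100 & 220 & 350 & 900 & --\\
$E_6$ & 10 & 0.422 & 0.2597 & 2.750 & 90 & 190 & 280 & 480 & --\\
any & & 0.500 & 0.2535 & 3.218 & 90 & 210 & 330 & 980 & --\\
\hline\hline
\end{tabular}
\caption{Upper bounds on $M_1$ in GeV from Eq.~(\ref{ellipse}), rounded upward. We use the least favourable values $a=0.541\,\delta$ and $\Gamma_F=\min(\delta/4,0.1)$. The last row has $\sigma=3$ and $\chi=0.173$. The second column gives a ratio of scales that guarantees at least the listed $\delta$. A dash means $\kappa\le0$.}
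\label{tab}
\end{table}

Table~\ref{tab} lists the resulting bounds. At fixed $M_X/\mg$, additional multiplets can only increase $\delta$. The smallest $\delta$ therefore comes from the minimal beta-function coefficients, $-3$, $-5$ and $-9$ for the three groups.\footnote{These count three families, an adjoint, and $5+\bar5$, $10+16+\overline{16}$ or $27+\overline{27}$ respectively.}

Intermediate values of $\delta$ need no further computation. With the substitutions of the table, $\kappa$ is concave in $\delta$ on each of the intervals $\delta\le0.4$ and $\delta\ge0.4$, while $1+\delta$ is linear. On any subinterval, the bound is thus weakest at an end point. The $SO(10)$ rows also bound $SU(5)$, which has smaller $\sigma$ and $\chi$. For all three groups and $M_X\ge10\,\mg$, coannihilation therefore requires
\begin{equation}
M_1<260~{\rm GeV},\quad 400~{\rm GeV},\quad 1.1~{\rm TeV}
\qquad\text{for}\qquad\tan\beta\le20,\quad25,\quad30 .
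\label{summary}
\end{equation}
In $SU(5)$ with $M_X$ at the reduced Planck scale, the 400 GeV limit extends to $\tan\beta=30$. The bound can also be read as a limit on $M_X$, of the kind suggested in Ref.~\cite{emo}. In any $SU(5)$ model of our class, coannihilation with $M_1>400$ GeV and $\tan\beta\le10$ implies $M_X<2.4\,\mg$.

For $M_X\ge10\,\mg$ and $\tan\beta\le25$, the ellipse has $M<0.93$ TeV and $m_0<0.39$ TeV. The gluino and squarks are then at most about 2 TeV. ATLAS excludes equal squark and gluino masses up to 3.0 TeV in a simplified model with a massless neutralino \cite{atlas}. We expect this to remove the whole region, although we have not recast the search.

\subsection{Focus Point region}

We now show that $SU(5)_{RN}$ has the observed relic density at $A_0=0$ and $\tan\beta=10$. In this subsection we neglect $y_b$ and $y_\tau$, since $y_b^2/y_t^2<0.03$. We impose Eq.~(\ref{ewsb}) at the stop mass scale, which we take as the new $Q_0$. It then has the form
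\begin{equation}
\mu^2+\frac{M_Z^2}2=\frac{\tan^2\beta}{\tan^2\beta-1}\,\big(C_MM^2-C_0m_0^2\big).
\label{fp}
\end{equation}
If $C_M$ and $C_0$ are both positive, $\mu$ decreases continuously to zero as $m_0$ grows.

Let $h_{10}$ be the common coefficient of $m_0^2$ for the stops at $\mg$, and let $h_{H_u}=h_{10}-\omega$. Keeping only the $m_0^2$ terms in Eq.~(\ref{sol}) gives
\begin{equation}
C_0=h_{10}\Big(1-\frac32\rho_t\Big)-\Big(1-\frac{\rho_t}2\Big)\omega-I_\nu+\frac12\av{I_\nu}_t-\cot^2\beta+C_S .
\label{c0}
\end{equation}
The hypercharge term is $C_S=(1-z_1)(1-h_{H_u})/(22\sin^2\beta)\ge0$. The usual focus point is at $\rho_t=2/3$ \cite{focus}.

In $SU(5)$, the top coupling contributes the same amount, $3y_t^2/16\pi^2$, to the anomalous dimensions of $10_3$ and $5_u$ \cite{pp}. It therefore does not contribute to $\omega$. It only rescales the first term of Eq.~(\ref{c0}), whose zero stays in place. The shift comes from the neutrino coupling, and since $0<\Sigma_\nu\le3m_0^2$ it is bounded by
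\begin{equation}
0\le\omega+I_\nu\le\frac{3}{8\pi^2}\,\max y_\nu^2\,\ln\frac{M_X}{M_R}.
\label{shift}
\end{equation}
In $SO(10)$ the coupling $16\cdot16\cdot10$ gives $\gamma_{16}:\gamma_{10}=5:4$. Its contribution to $\omega$ is negative and opposes the seesaw shift.

Take $M_X=10^{17}$ GeV and $\mg=10^{16}$ GeV, as in Ref.~\cite{cmv}, and $Q_0=10$ TeV. With $\alpha_G=1/27$ we have $\alpha_r^{-1}(Q_0)=(56.0,\,31.4,\,13.8)$, within $1.5\%$ of the values in Ref.~\cite{am}. That reference also gives $y_t(Q_0)\sin\beta=0.784$. Up to a $0.2\%$ effect of $y_\nu$, the weight in $\av{\cdot}_t$ is $6Y_t(1)\,w_t(s)$, where
\begin{equation}
6Y_t(1)=1.304,\qquad w_t(s)=\prod_r\big[z_r(1)/z_r(s)\big]^{e_{tr}} .
\end{equation}
At $s=0,\frac14,\frac12,\frac34,1$, $w_t$ equals $0.175$, $0.257$, $0.386$, $0.603$, $1$. Integration gives
\begin{equation}
\rho_t=0.585,\qquad\av{u_t}_t=0.721,\qquad\av{u_t^2}_t=1.11,\qquad\av{v_t}_t=1.76 .
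\end{equation}

It follows that $y_t^2(\mg)=y_t^2(Q_0)w_t(0)/(1-\rho_t)\simeq0.26$. The top coupling decreases above $\mg$, so $h_{10}\ge0.92$. We allow any top-like neutrino coupling with $y_\nu^2\le0.3$ and any $M_R$ between $10^{14}$ GeV and $\mg$. Equation~(\ref{shift}) then gives $\omega+I_\nu\le0.079$.

The range below $M_R$, where $I_\nu$ is constant, carries a weight of at least $0.53$ in $\av{\cdot}_t$. The three neutrino terms in Eq.~(\ref{c0}) thus lower $C_0$ by at most $0.74\times0.079<0.059$. With $C_S<0.003$, we find
\begin{equation}
0.04<C_0<0.12 .
\end{equation}

For the gaugino term, $\delta=0.184$ and $a=0.094$. In units of $M$, the boundary values are $\Sigma_t(0)=0.49$, $A_t(0)=0.25$ and $m_{H_u}^2(0)=0.12$. Equation~(\ref{sol}) gives $3I_t=1.40$, and the gauge contribution to the Higgs masses is $0.43$. Hence $C_M\simeq0.86$. Yukawa effects above $M_R$ change this by amounts of order $0.01$.

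Both coefficients are positive, so the focus-point region exists. Choose $M=4$ TeV, for which $M_{1/2}=3.8$ TeV and $M_1=1.9$ TeV. By Eq.~(\ref{fp}), $|\mu|=1.1$ TeV at some value
\begin{equation}
10~{\rm TeV}<m_0<18~{\rm TeV}.
\end{equation}
The stop masses are $m_U^2\simeq0.4\,m_0^2+1.8M^2$ and $m_Q^2\simeq0.7\,m_0^2+2.6M^2$. Their geometric mean is 9--15 TeV, consistent with the choice of $Q_0$. The other sfermions and the heavy Higgs bosons have masses of order $m_0$.

The lightest superpartner is therefore an almost pure Higgsino. Its thermal density is $\Omega h^2\simeq0.10\,(\mu/{\rm TeV})^2$ \cite{adg}, which equals the observed $0.12$ at this point. The limit $\tan\beta\gtrsim35$ of Ref.~\cite{cmv} thus does not persist beyond the 5 TeV range of that scan.

\section{Remarks}

Of the two general conclusions suggested by CMV, the first holds in a precise form. Stau coannihilation is confined to small masses at low and moderate $\tan\beta$, whatever the details of a perturbative Higgs sector. The second, that DM requires large $\tan\beta$, fails once soft masses of order 10 TeV are allowed.

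Some restriction on the heavy Yukawa couplings is necessary for Eq.~(\ref{ellipse}). Consider a coupling $\bar5_3\cdot24\cdot45$ to heavy $SU(5)$ multiplets without expectation values, and neglect the other couplings. The anomalous dimensions are inversely proportional to the dimensions of the multiplets. Equation~(\ref{gutrge}) then gives
\[
h_{\bar5}=1-3\eta\Big[1-\exp\Big(-\frac1\eta\int\gamma_{\bar5}\,dt\Big)\Big],\qquad\eta=\frac{72}{95}.
\]
This is negative for $\int\gamma_{\bar5}\,dt>0.44$, and the left-handed stau can then be light at arbitrarily large soft masses. By Eq.~(\ref{hbound}) no such sign change can occur below $\ln(3/2)=0.41$, so that inequality is nearly optimal.

Equation~(\ref{ellipse}) is a statement about one-loop running masses with tree-level matching at a fixed scale. Two-loop and threshold effects are not included. A downward shift of $0.01$ in $\kappa$ would weaken the $\tan\beta=25$ column of Table~\ref{tab} by at most $13\%$, but it could remove some entries at $\tan\beta=30$. The position of the Higgsino region depends on the top mass, since a change of $0.01$ in $y_t$ changes $C_0$ by about $0.02$. We have not imposed the Higgs mass, direct detection or proton decay limits on that region. The A-pole funnel and non-zero $A_0$ are also outside the present analysis.

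\end{document}
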